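# Colouring exact distance graphs in one greedy pass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Heuvel, Kierstead and Quiroz proved that the exact distance-$p$ graph of $G$ has chromatic number at most $\operatorname{wcol}_{2p-1}(G)$ for odd $p$, and at most $\Delta(G)\operatorname{wcol}_{2p}(G)$ for even $p$. We prove both statements by a single first-fit argument, which colours balls of diameter at most $p-1$ one at a time. The balls are centred at vertices when $p$ is odd and at edges when $p$ is even. No auxiliary colouring and no separate argument for even $p$ is needed. We also lower $2p$ to $2p-1$ in the even case, and show that $2p-1$ cannot be lowered for odd $p\ge3$.

## 1. Introduction

Graphs are finite and simple, and have at least one edge. We write $d$ for distance in $G$, $\Delta$ for the maximum degree, and $N^k[v]=\{z:d(v,z)\le k\}$. The *exact distance-$p$ graph* $G^{[\natural p]}$ has vertex set $V(G)$, with $u$ and $v$ adjacent when $d(u,v)=p$.

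Given a linear order on $V(G)$, let $W_k(x)$ be the set of vertices $y$ such that some walk of length at most $k$ from $x$ to $y$ has $y$ as its least vertex. Using paths instead of walks gives the same set, and $x\in W_k(x)$. The *weak $k$-colouring number* $\operatorname{wcol}_k(G)$ of Kierstead and Yang [3] is the minimum of $\max_x|W_k(x)|$ over all orders.

Our subject is the main theorem of van den Heuvel, Kierstead and Quiroz.

**Theorem 1** ([2, Theorem 1.5]). *Let $G$ be a graph and $p$ a positive integer.*

*(a) If $p$ is odd, then $\chi(G^{[\natural p]})\le \operatorname{wcol}_{2p-1}(G)$.*

*(b) If $p$ is even, then $\chi(G^{[\natural p]})\le \Delta\cdot\operatorname{wcol}_{2p}(G)$.*

A class has bounded expansion if and only if each $\operatorname{wcol}_k$ is bounded on it (Zhu [8]). So on such a class $\chi(G^{[\natural p]})$ is $O(1)$ for odd $p$ and $O(\Delta)$ for even $p$. The first of these consequences is due to Nešetřil and Ossona de Mendez [5], with much larger constants.

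### Previous proofs

The simplest proof of the whole theorem that I know is the original one. It has three stages.

1. Construct an auxiliary colouring $a$ of $G$ that distinguishes weakly reachable pairs.
2. Put $\mu(v)=\min N^{\lfloor p/2\rfloor}[v]$. Show that if $d(u,v)=p$ and $\mu(u)\ne\mu(v)$, then $a(\mu(u))\neq a(\mu(v))$. For odd $p$ the two minima always differ, which proves (a).
3. For even $p$ the minima can coincide. To repair this, number the neighbours of every vertex, choose a neighbour $\beta(v)$ of $\mu(v)$ in the direction of $v$, and use its number as a second colour coordinate. Then check the cases $\mu(u)\ne\mu(v)$ and $\mu(u)=\mu(v)$ separately.

The proof for odd $p$ in Siebertz's survey [7, Section 9] and the extension to signed graphs in [4] also go through an auxiliary colouring. Nešetřil, Ossona de Mendez, Pilipczuk and Zhu [6], and then Cortés et al. [1], bound the colouring number of the quotient of the power $G^p$ by the fibres of $\mu$. The version in [1] implies (a). For even $p$, however, these fibres need not be independent in $G^{[\natural p]}$, so a repair like stage 3 is still required.

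### What is new

The difficulty for even $p$ is that no ball around a vertex has the right size. A ball of radius $p/2$ need not be independent in $G^{[\natural p]}$. Balls of radius $p/2-1$ around two vertices at distance $p$ miss the midpoint between them.

We use balls around *edges* instead. This removes stage 3, with its numberings, the map $\beta$, the product colouring and the case distinction. Applying first-fit directly to the balls removes stage 1 and makes the colouring proper by construction. What remains is to inspect one walk, once, for both parities.

That walk is the one used in [2], and greedy colouring of whole clusters appears in [1, 6]. For odd $p$ taken alone, I therefore claim only a streamlining of known ideas. The substantive simplification is that the same argument now proves the entire theorem.

Section 2 is the complete proof, and it uses no outside result. The later sections are supplements:

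- Section 3 recovers the technical sharpening [2, Theorem 2.1] and improves (b) to $\Delta\cdot\operatorname{wcol}_{2p-1}(G)$.
- Section 4 gives a short joint proof of both parts of the companion result [2, Theorem 1.6].
- Section 5 shows that the radius in (a) is optimal, and that the companion result must be exponential.

To my knowledge, the improvement of (b) and the results of Section 5 are new.

## 2. Proof of Theorem 1

Isolated vertices can take any colour, so assume there are none. Put $h=\lfloor p/2\rfloor$.

A *centre* is a vertex if $p$ is odd, and an edge if $p$ is even. We regard it as a set of one or two vertices. Its *ball* is the set of vertices at distance at most $\lfloor (p-1)/2\rfloor$ from that set. Two facts follow from the definition.

> **(i)** Any two vertices of a ball are at distance at most $p-1$.
>
> **(ii)** The balls of the centres containing a vertex $z$ have union $N^h[z]$.

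Fix an order with $|W_{p+2h}(x)|\le q:=\operatorname{wcol}_{p+2h}(G)$ for all $x$. List the centres in order of their least vertices, breaking ties arbitrarily.

> **Rule.** Each centre in turn gives a single colour to all uncoloured vertices of its ball: the least positive integer not yet used at distance exactly $p$ from any of them.

By (ii) every vertex is coloured, and by (i) the result is a proper colouring of $G^{[\natural p]}$. It remains to count colours.

Suppose a colour is forbidden to a centre $S$. Then an earlier centre $T$ gave it to a vertex $u$ at distance $p$ from a vertex $v$ that $S$ is about to colour. Let $x=\min S$ and $y=\min T$, and follow shortest paths
$$x\longrightarrow v\longrightarrow u\longrightarrow y .$$
By (ii), the first and last paths have length at most $h$. So this walk has length at most $p+2h$, and each vertex $z$ on it is within distance $h$ of $u$ or $v$. By (ii) again, some centre containing $z$ has $u$ or $v$ in its ball. That centre cannot precede $T$, because $u$ and $v$ were both uncoloured when the turn of $T$ came. Hence $z\ge y$, and so $y\in W_{p+2h}(x)$.

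Thus $S$, and every centre that forbids a colour to $S$, meets $W_{p+2h}(x)$. At most $q$ centres meet this set if $p$ is odd, and at most $\Delta q$ if $p$ is even. Each centre uses at most one colour, so fewer than $q$, respectively $\Delta q$, colours are forbidden to $S$. Finally, $p+2h$ equals $2p-1$ for odd $p$ and $2p$ for even $p$. ∎

## 3. Two sharpenings

### The parameter dcol

The bounds for planar and minor-free graphs in [2] use a parameter $\operatorname{dcol}_k\le\operatorname{wcol}_k$. It is defined like $\operatorname{wcol}_k$, except that the witnessing path $y=z_0,\dots,z_s=x$ must also satisfy $z_i\ge x$ for all $i>\lfloor k/2\rfloor$. Theorem 2.1 of [2] is Theorem 1 with $\operatorname{dcol}$ in place of $\operatorname{wcol}$.

Our proof gives this too, if we start from an order that is optimal for $\operatorname{dcol}_{p+2h}$. Read the walk backwards, with $y$ at position $0$. Every vertex at position $p$ or later lies in $N^h[v]$. By (ii), such a vertex is at least $x$, since $v$ was uncoloured when the turn of $S$ came. Shortening the walk to a path can only decrease positions, and $i>\lfloor (p+2h)/2\rfloor$ implies $i\ge p$. So the extra condition holds.

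### A smaller radius for even $p$

**Theorem 2.** *For every graph $G$ and even $p\ge2$, we have $\chi(G^{[\natural p]})\le\Delta\cdot\operatorname{wcol}_{2p-1}(G)$.*

*Proof.* Again assume there are no isolated vertices. First let $p=2h\ge4$, and fix an order that is optimal for $\operatorname{wcol}_{2p-1}$. Take as centres the ordered pairs $(x,w)$ of adjacent vertices, listed in order of $x$. Let the ball of $(x,w)$ be $N^{h-1}[w]$. Then (i) holds. Since $h\ge2$, the balls of the centres with first entry $z$ have union $N^h[z]$, which replaces (ii). Apply the same rule.

Suppose $S=(x,w)$ colours $v$, and an earlier centre with first entry $y$ coloured a vertex $u$ with $d(u,v)=p$. The walk $w\to v\to u\to y$ along shortest paths has length at most $(h-1)+p+h=2p-1$. As before, none of its vertices is less than $y$, so $y\in W_{2p-1}(w)$.

Also $w\ge x$, because $w\in N^h[v]$ and $v$ was uncoloured. Hence $x\in W_1(w)$. Therefore $S$ and all centres forbidding it a colour have their first entry in $W_{2p-1}(w)$. There are at most $\Delta\cdot\operatorname{wcol}_{2p-1}(G)$ such centres.

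For $p=2$, colour single vertices first-fit along an order that is optimal for $q=\operatorname{wcol}_2(G)$. For each $u<v$ with $d(u,v)=2$, choose a common neighbour $m$ and charge $u$ to $\min(u,m)\in W_2(v)\setminus\{v\}$. A neighbour of $v$ is charged at most $\Delta-1$ times, and any other vertex at most once. So $\Delta(q-1)+1\le\Delta\cdot\operatorname{wcol}_3(G)$ colours suffice. ∎

## 4. The companion bound

Let $G^{\natural p}$ be the graph on $V(G)$ in which two vertices are adjacent when some path of length $p$ joins them.

**Theorem 3** ([2, Theorem 1.6]). *Let $p=2h+1$ and $q=\operatorname{wcol}_p(G)$. Then $\chi(G^{[\natural p]})\le(h+2)^q$. If $G$ has no odd cycle of length at most $p$, then also $\chi(G^{\natural p})\le(h+2)^q$.*

We use the labelling of [2] and identify equally coloured vertices as in [4, 6]. The only new point is that one computation finishes both parts.

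*Proof.* Fix an optimal order. Greedily choose $c:V(G)\to\{1,\dots,q\}$ so that $c(x)\ne c(y)$ whenever $y\in W_p(x)\setminus\{x\}$. Then
$$x\in W_i(v),\quad x'\in W_j(v),\quad i+j\le p,\quad c(x)=c(x')\quad\Longrightarrow\quad x=x'. \tag{$*$}$$
Indeed, the two witnessing walks combine into an $x$–$x'$ walk of length at most $p$ whose least vertex is an end.

Let $f_v(\gamma)$ be the least $j\in\{0,\dots,h\}$ such that $W_j(v)$ contains a vertex of colour $\gamma$, or $\infty$ if there is none. There are at most $(h+2)^q$ labels $f_v$.

Suppose $f_u=f_v$ and $P$ is a $u$–$v$ path of odd length $\ell\le p$. Let $x$ be the least vertex of $P$. By symmetry, it lies $i<\ell/2$ steps from $u$. Then $x\in W_i(u)\cap W_{\ell-i}(v)$, and
$$j:=f_u(c(x))=f_v(c(x))\le i.$$
Both $i+j$ and $\ell-i+j$ are at most $p$. So by $(*)$, the vertex of colour $c(x)$ in each of $W_j(u)$ and $W_j(v)$ is $x$ itself. By minimality of $j$, both $u$ and $v$ have walks of length exactly $j$ to $x$.

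Hence $d(u,v)\le2j<\ell$, so $P$ is not a shortest path. This proves the first claim. Together with the two parts of $P$, these walks form closed walks of lengths $i+j$ and $\ell-i+j$. The sum of these lengths is odd, so $G$ has an odd cycle of length at most $p$. This proves the second claim. ∎

## 5. The radius $2p-1$ is optimal for odd $p$

**Theorem 4.** *For every odd $p\ge3$ and every $n\ge1$ there is a graph $G$ with*
$$\chi(G^{[\natural p]})\ge2^n,\qquad \operatorname{wcol}_{2p-2}(G)\le(n+1)(2n+1)+p,\qquad \operatorname{wcol}_p(G)\le3n+p+1 .$$

So no polynomial in $\operatorname{wcol}_{2p-2}$ can replace the bound in Theorem 1(a), and exponential dependence on $q$ in Theorem 3 is necessary. The proof is a pigeonhole construction in the tradition of those of Tutte and Zykov.

*Proof.* Write $p=2h+1$.

**Construction.** Build a rooted forest with levels $0,\dots,n$, starting with $n2^{2^n}+1$ roots. For $i=1,\dots,n$, and for each pair of level-$(i-1)$ nodes in different trees, give each node of the pair a new child. Call these two children *partners*, and declare one *short* and the other *long*. Roots are short. The level-$n$ nodes are called *terminals*. We count each node among its own ancestors and descendants. Every node has a terminal descendant.

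Create one *hub* for each root and one shared hub for each pair of partners. The level of a hub is that of its nodes. To form $G$, take the hubs and the terminals as vertices. For each terminal $v$ and each ancestor $a$ of $v$, join $v$ to the hub of $a$ by a new path, called a *link*. The link is short, of length $h$, if $a$ is short. Otherwise it has length $h+1$. The forest edges are not part of $G$.

Each hub belongs to exactly one short node, which gives the following.

> **(†)** Two terminals with short links to the same hub $x$ lie in the same tree. They are linked to the same hubs at all levels up to that of $x$.

**Chromatic number.** Take two terminals that descend from the two members of a pair of partners. They are joined by a path of length $p$ through the shared hub. A shorter path would consist of two short links, contrary to (†). So they are adjacent in $G^{[\natural p]}$.

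Suppose $G^{[\natural p]}$ is properly coloured with $m<2^n$ colours. Let $C(a)$ be the set of colours on the terminal descendants of a node $a$. Partners have disjoint colour sets. Call a tree *$i$-good* if it has a level-$i$ node $a$ with $|C(a)|\le m/2^i$. Every tree is $0$-good.

At most $2^m$ trees are $(i-1)$-good but not $i$-good. Otherwise two such trees have level-$(i-1)$ witnesses $a,b$ with $C(a)=C(b)$. The partners created for this pair have disjoint colour sets inside $C(a)$. One of these sets has size at most $m/2^i$, a contradiction.

There are more than $n2^m$ trees, so some tree is $n$-good. This gives $1\le m/2^n$, a contradiction.

**Radius $2p-2=4h$.** Order the hubs first, by increasing level, then the terminals, and then the inner vertices of links. For a hub $x$, let $A(x)$ be the set of hubs of all ancestors of its one or two nodes. Then $|A(x)|\le2n+1$, and $A(x)$ contains every hub $y\le x$ that shares a terminal with $x$.

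We claim that $W_{4h}(x)\subseteq A(x)$. Any $y\ne x$ in $W_{4h}(x)$ is a hub. A witnessing path consists either of two links, or of four short links passing through $x,v,x',v',y$. In the second case $y<x'$, so (†) shows that $y$ is also linked to $v$. In both cases $y$ shares a terminal with $x$, which proves the claim.

Now let $z$ be a terminal $v$, or an inner vertex of a link at $v$. A path from $z$ that ends in its least vertex either stays in the interior of that link, ends at $v$, or contains one of the $n+1$ hubs $x$ linked to $v$. In the last case, if its length is at most $4h$, it ends in $A(x)$. Hence
$$|W_{4h}(z)|\le h+1+(n+1)(2n+1).$$

**Radius $p$.** Since $p\le4h$, every hub $x$ has $|W_p(x)|\le2n+1$. For a terminal $v$, any $y\in W_p(v)\setminus\{v\}$ is a hub. As $p\le3h$, it is reached by one link or by three short links. In the latter case (†) again shows that $y$ is linked to $v$. So $|W_p(v)|\le n+2$.

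Finally, an inner vertex $z$ of the link from $v$ to $x$ satisfies
$$|W_p(z)|\le h+|W_p(v)|+|W_p(x)|\le 3n+h+3\le3n+p+1. \qquad∎$$
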